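\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
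\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Local solvability on the first Heisenberg group]{Local solvability of homogeneous operators on the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin and Rothschild proved in 1981 that the transpose of a locally solvable homogeneous left invariant operator on a graded nilpotent group is injective on the Schwartz space. We prove the converse on the three dimensional Heisenberg group, for operators of any order and with no assumption on their symbols. It was known for generic operators. We also show that every homogeneous operator on this group has closed range on the Schwartz space, and we extend the criterion to arbitrary homogeneous systems. Finally, we prove that the converse fails on every other nonabelian graded group.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\HH$ is the three dimensional Heisenberg group, with left invariant vector fields $X$, $Y$ and $T=[X,Y]$, and $W=\CC[s]\langle\partial\rangle$ is the Weyl algebra, which acts on the Schwartz space $\cS(\RR)$. Lewy~\cite{Le} discovered that $X+iY$ is not locally solvable. This leads to the problem of determining the homogeneous left invariant operators that are. Corwin and Rothschild~\cite{C-R} proved that, on any graded nilpotent group $G$, a locally solvable homogeneous operator $L$ satisfies
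\begin{equation}
L^t\ \text{is injective on }\cS(G).\tag{CR}
\end{equation}
Sufficient conditions, which require invertibility properties of $L$ in unitary representations, were given in~\cite{R} and~\cite{C}. Second order operators on Heisenberg groups have been studied in great detail (see~\cite{M-R} and the survey~\cite{Mu3}), and it is known that (CR) is not sufficient on certain groups~\cite{Mu1,M-R}. For operators of arbitrary order on $\HH$, the closest result we know is due to Winfield~\cite{W1}, who also treated lower order perturbations in~\cite{W2}. He proved the sufficiency of (CR) for the standard dilations when $L$ is generic, in the sense that its principal symbol, a binary form in $X$ and $Y$, has simple roots.

Here we remove the genericity hypothesis and allow arbitrary dilations. By Theorem~\ref{criterio}, a homogeneous operator on $\HH$ is locally solvable if and only if it satisfies (CR), and this happens if and only if two explicit elements of $W$ are injective on $\cS(\RR)$. In that case $L$ is surjective on $\cS'(\HH)$, and so it has a tempered fundamental solution. By contrast, M\"uller~\cite{Mu2}, answering a question of Corwin, found a solvable homogeneous operator on the seven dimensional Heisenberg group that has none. Theorem~\ref{sistemas} extends the criterion to overdetermined systems. Theorem~\ref{grupos} settles the converse problem for all graded groups: (CR) is sufficient exactly on $\HH$ and on the abelian groups.

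If $L$ is not generic, the associated elements of $W$ can have real singular points, and they need not have bounded inverses on $L^2(\RR)$. The fact on which everything rests is Theorem~\ref{indice}: each nonzero element of $W$ has finite index on $\cS(\RR)$. The local results behind it are essentially due to Malgrange~\cite{Ma3}. We prove them in Sections~2 and~3, in a form that computes the index by finitely many cuts of Newton polygons. The one dimensional representations of $\HH$, at which ellipticity is usually imposed, are then handled by the division theorem of H\"ormander and \L ojasiewicz. We make no claim about operators that are not homogeneous.

\section{Preliminaries}

A \emph{graded group} is a simply connected Lie group $G$ whose Lie algebra $\mathfrak g$ is graded by the positive integers. We identify $G$ with $\RR^n$ by polynomial coordinates in which the identity is $0$, the dilations $\delta_r$ are diagonal, and Lebesgue measure is a Haar measure. The complex enveloping algebra $U$ of $\mathfrak g$ is the algebra of left invariant differential operators. It is a graded noetherian domain, and $L\in U$ is homogeneous of degree $d$ if and only if $L(f\circ\delta_r)=r^d(Lf)\circ\delta_r$. Transposes are taken with respect to the bilinear pairing $\langle f,g\rangle=\int fg$. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-N})$ for all $N$.

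\begin{definition}
An operator $L\in U$ is \emph{locally solvable} if for each germ $f$ of a smooth function at $0$ there is a germ $u$ of a distribution with $Lu=f$.
\end{definition}

This is the weakest of the usual definitions. Our positive results give fundamental solutions, so the choice is immaterial. We will use the following known facts.

\begin{theorem}\label{conocidos}
Let $\KK:=\bigcup_l\CC((z^{-1/l}))$, with the derivation $\partial=d/dz$.
\begin{enumerate}
\item $W$ is a noetherian domain, and its finitely generated torsion free modules, on either side, are projective \textnormal{\cite{Mc-R}}.
\item Every monic element of $\KK[\partial]$ is a product of factors $\partial-f$ with $f\in\KK$ \textnormal{\cite[Chapter~3]{P-S}}.
\item A nonzero operator with constant coefficients is injective and has closed range on $\cS(\RR^n)$ \textnormal{\cite{H1,Lo}}.
\item $\cS'(\RR^n)$ is an injective module over $\CC[\partial_1,\dots,\partial_n]$, and so are $C^\infty(\Omega)$ and $\mathcal D'(\Omega)$ for each convex open set $\Omega$ \textnormal{\cite{Ma1,Ma2,P}}.
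\end{enumerate}
\end{theorem}

The next lemma is a version of the argument of~\cite{H2} and~\cite{C-R} that also covers systems.

\begin{lemma}\label{necesaria}
Let $A$ be a $b\times a$ matrix and $E$ a $b\times b$ matrix over $U$. For $r\in\mathbb N$ let $\psi_r,g_r\in C^\infty(G)^b$, with all the $g_r$ supported in one compact set $K$. Assume that
\begin{itemize}
\item[\rm(a)] $A^t\psi_r=O(r^{-\infty})$ in $C^\infty(G)^a$, and $\psi_r=O(r^{-\infty})$ in $C^\infty(G\setminus\{0\})^b$,
\item[\rm(b)] each norm $\|g_r\|_{C^k}$ grows at most polynomially in $r$,
\item[\rm(c)] $|\langle Eg_r,\psi_r\rangle|\ge r^{-N}$ for some $N$ and all large $r$.
\end{itemize}
Then there exists $g\in C_c^\infty(G)^b$ such that $Au=Eg$ has no distribution solution in any neighborhood of $0$.
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_c^\infty(G)$ equal to $1$ near $0$ and supported in the ball of radius $1/j$. By~(a), the countably many sequences
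$$
\|A^t(\chi_j\psi_r)\|_{C^k}\qquad\text{and}\qquad \sup_K|(1-\chi_j)\psi_r|
$$
are $O(r^{-\infty})$. List them as $(x_r^{(\nu)})_{\nu\ge1}$, and set
$$
\omega_r:=2^{-r}+\sum_\nu\frac{2^{-\nu}x_r^{(\nu)}}{1+\sup_\rho\rho^\nu x_\rho^{(\nu)}}.
$$
Then $\omega_r=O(r^{-\infty})$, and each $x^{(\nu)}_r$ is $O(\omega_r)$. If $g$ is smooth and supported in $K$, and $Au=Eg$ near $0$, then for a large $j$ we have
$$
\langle Eg,\psi_r\rangle=\langle u,A^t(\chi_j\psi_r)\rangle+\langle Eg,(1-\chi_j)\psi_r\rangle=O(\omega_r).
$$
If this held for all such $g$, the Banach--Steinhaus theorem would give $C$ and $k$ with $|\langle Eg,\psi_r\rangle|\le C\omega_r\|g\|_{C^k}$ for all $g$ and $r$. For $g=g_r$ this contradicts~(b) and~(c).
\end{proof}

\section{Newton polygons and rapidly decreasing solutions}

In this section $P$ is a monic element of $\KK[\partial]$, with a factorization
\begin{equation}
P=(\partial-f_1)\cdots(\partial-f_n).\label{factores}
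\end{equation}

\begin{definition}
For $f\in\KK$, let $\re f$ be the series formed by the real parts of the coefficients of $f$. We say that $f$ is \emph{damping} if $\re f$ has degree greater than $-1$ and negative leading coefficient. For $-1<\tau\le\infty$ we let $\kappa_\tau(P)$ denote the number of indices $j$ such that $f_j$ is damping and $\deg f_j<\tau$, and we set $\kappa(P):=\kappa_\infty(P)$.
\end{definition}

These numbers can be computed without factoring $P$, by the classical Newton polygon method. We express it through the weighted leading terms of Dixmier~\cite{D}, in the version with fractional powers and cutting automorphisms of~\cite[Sections~1 and~4]{G-G-V}.

\begin{notations}
Let $\tau>-1$ be rational, and give $z^i\partial^j$ the weight $i+\tau j$.
\begin{itemize}
\item[-] $\ell_\tau(P)(z,\xi)$ is the sum of the terms of $P$ of highest weight, with $\partial$ replaced by a commuting variable $\xi$.
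\item[-] $p_\tau(\xi):=\ell_\tau(P)(1,\xi)$. It has a nonzero root only for the finitely many $\tau$ that correspond to edges of the Newton polygon of $P$.
\item[-] For $c\in\CC$, $\varphi_{c,\tau}$ is the automorphism of $\KK[\partial]$ that fixes $\KK$ and sends $\partial$ to $\partial+cz^\tau$.
\end{itemize}
\end{notations}

\begin{proposition}\label{cortes}
Let $n_\tau$ be the number of roots of $p_\tau$ with negative real part, counted with multiplicity, and let $I_\tau$ be the set of its nonzero purely imaginary roots. Then
$$
\kappa_{\tau_0}(P)=\sum_{-1<\tau<\tau_0}\Bigl(n_\tau+\sum_{c\in I_\tau}\kappa_\tau\bigl(\varphi_{c,\tau}(P)\bigr)\Bigr),
$$
and this recursion ends after finitely many steps.
\end{proposition}

\begin{proof}
The terms of $\partial^jz^i-z^i\partial^j$ have weight at most $i+\tau j-(1+\tau)$, and so $\ell_\tau$ is multiplicative (compare~\cite[Prop.~1.8]{G-G-V}). By~\eqref{factores}, the nonzero roots of $p_\tau$ are therefore the leading coefficients $c$ of those $f_j$ that have degree $\tau$. Such an $f_j$ is damping if $\re c<0$, and it is not if $\re c>0$. If $\re c=0$, it is damping if and only if $f_j-cz^\tau$ is. The factors of $\varphi_{c,\tau}(P)$ are $\partial-(f_j-cz^\tau)$, and $\deg(f_j-cz^\tau)<\tau$ exactly when $cz^\tau$ is the leading term of $f_j$. This gives the formula. A chain of cuts removes successive terms of degree greater than $-1$ from one of the $f_j$, and there are only finitely many such terms.
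\end{proof}

Let $\cN$ be the space of germs at $z=+\infty$ of smooth functions all of whose derivatives, including that of order zero, are $O(z^{-\infty})$.

\begin{proposition}\label{semirrecta}
If $P$ has coefficients in $\CC(z)$, then $P\colon\cN\to\cN$ is surjective and its kernel has dimension $\kappa(P)$.
\end{proposition}

\begin{proof}
We can assume that $n\ge1$. By Borel's theorem each series $f_j$ is the termwise differentiable asymptotic expansion of a smooth function on $[1,\infty)$, which we also call $f_j$. Let $P_0$ be the product~\eqref{factores} formed with these functions. Then $Q:=P-P_0$ has order less than $n$ and coefficients in $\cN$.

Choose $c\ge0$ such that $\re f_j\ge-c/z$ for all the $f_j$ that are not damping, and set $N:=c+n+1$. Take $z_0\ge 1$ so large that, on $[z_0,\infty)$, the operator $P$ has no poles and $\re f_j\le-N/z$ for all the damping $f_j$. Let $C_M$ be the Banach space of continuous functions on $[z_0,\infty)$ with finite norm $\sup z^M|g(z)|$, and set $\mathcal R:=\bigcap_MC_M$. Let $F_j$ be a primitive of $f_j$. We define a right inverse of $\partial-f_j$ by
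$$
R_jg(z):=\begin{cases}\phantom{-}\int_{z_0}^ze^{F_j(z)-F_j(w)}g(w)\,dw&\text{if $f_j$ is damping,}\\[2pt] -\int_z^\infty e^{F_j(z)-F_j(w)}g(w)\,dw&\text{otherwise.}\end{cases}
$$
In the second case the exponential has modulus at most $(w/z)^c$. In the first case, for each $M$, its modulus is at most a constant times $(w/z)^M$, and the constant is $1$ if $M\le N$. Hence $R_j$ maps $C_M$ to $C_{M-1}$ for $M\ge c+2$, with norm at most $1$ if also $M\le N$.

Set $R:=R_n\cdots R_1$, so that $P_0R=1$. For $g\in C_N$ put $u_0:=g$ and $u_j:=R_ju_{j-1}$. Since $u_j'=f_ju_j+u_{j-1}$, the $k$-th derivative of $u_n=Rg$, for $k\le n$, is a linear combination of $u_n,\dots,u_{n-k}$. Its coefficients have polynomial growth and do not depend on $z_0$. Thus
$$
QRg=\sum_{j=1}^nq_ju_j\qquad\text{with $q_j\in\cN$ independent of $z_0$.}
$$
So $QR$ maps $C_N$ into $\mathcal R$, and its norm on $C_N$ is at most $\sum_j\sup_{z\ge z_0}z^n|q_j|$, which is less than $1$ for large $z_0$. Then $1+QR$ is bijective on $C_N$, and hence on $\mathcal R$.

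Let $\mathcal K$ be the space of $C^n$ functions whose derivatives of order at most $n$ lie in $\mathcal R$. We have $R\mathcal R\subseteq\mathcal K$ and $PR=1+QR$, and so $P\mathcal K=\mathcal R$. If $u\in\mathcal K$ and $Pu\in\cN$, then differentiating the equation shows that $u\in\cN$. As $z_0$ can be taken arbitrarily large, $P$ is surjective on $\cN$.

Finally, $P=P_0(1+RQ)$, and $1+RQ$ is bijective on $\mathcal K$, with inverse $1-R(1+QR)^{-1}Q$. Therefore the kernels of $P$ and $P_0$ on $\cN$ have the same dimension. Each $\partial-f_j$ is surjective on $\cN$, and its kernel there is $\CC e^{F_j}$ if $f_j$ is damping and zero otherwise. So this dimension is $\kappa(P)$.
\end{proof}

\section{The index of an element of the Weyl algebra}

Let $P\in W\setminus\{0\}$ have order $n$, and let $s_1,\dots,s_k$ be the distinct real zeros of its leading coefficient. They divide $\RR$ into $k+1$ open intervals, which have $2k+2$ \emph{ends}. At an end $e$ we use the coordinate $z=|s|$ if $e$ is infinite, and $z=1/|s-s_\nu|$ if $e$ is at $s_\nu$. In this coordinate $P$ is a nonzero rational function times a monic operator $P_e\in\CC(z)[d/dz]$. For each $\nu$ we write $P=\sum a_{ij}(s-s_\nu)^i\partial^j$ and set $\mu_\nu:=\max\{j-i:a_{ij}\ne0\}$.

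\begin{theorem}\label{indice}
The operator $P\colon\cS(\RR)\to\cS(\RR)$ has finite dimensional kernel and cokernel, and
$$
\ind P=\sum_e\kappa(P_e)+\sum_{\nu=1}^k\mu_\nu-(k+1)n.
$$
\end{theorem}

\begin{proof}
For each of the intervals $I$, let $\cS(I)$ be the space of Schwartz functions that vanish outside $I$. Borel's theorem gives an exact sequence of $W$-modules
$$
0\longrightarrow\bigoplus_I\cS(I)\longrightarrow\cS(\RR)\longrightarrow\bigoplus_\nu\CC[[s-s_\nu]]\longrightarrow0,
$$
so it suffices to compute the index on each summand.

We have $P(s-s_\nu)^m=b(m)(s-s_\nu)^{m-\mu_\nu}+\text{higher terms}$, where $b$ is a nonzero polynomial. For large $m$, the operator $P$ therefore maps the ideal of $\CC[[s-s_\nu]]$ generated by $(s-s_\nu)^m$ bijectively onto the one generated by $(s-s_\nu)^{m-\mu_\nu}$. Its index on $\CC[[s-s_\nu]]$ is thus $\mu_\nu$.

Now let $I$ have ends $e$ and $e'$. Let $V$ be the $n$-dimensional space of solutions of $Pu=0$ on $I$, and let $V_e$ and $V_{e'}$ be the subspaces of those whose germ at the indicated end lies in $\cN$. The kernel of $P$ on $\cS(I)$ is $V_e\cap V_{e'}$. Given $g\in\cS(I)$, Proposition~\ref{semirrecta} provides solutions $u_e$ and $u_{e'}$ of $Pu=g$ on $I$ that lie in $\cN$ at $e$ and at $e'$, respectively. The class of $u_e-u_{e'}$ in $V/(V_e+V_{e'})$ depends only on $g$, and it vanishes if and only if $g\in P\cS(I)$. The class of any $v\in V$ is obtained from $g=P(\chi v)$, where $\chi$ is $0$ near $e$ and $1$ near $e'$. Hence the index on $\cS(I)$ is
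$$
\dim(V_e\cap V_{e'})-\dim V/(V_e+V_{e'})=\kappa(P_e)+\kappa(P_{e'})-n,
$$
which finishes the proof.
\end{proof}

A \emph{generalized inverse} of a continuous linear map $\mathfrak a$ is a continuous linear map $\gamma$ such that $\mathfrak a\gamma\mathfrak a=\mathfrak a$. If one exists, then the range of $\mathfrak a$ is the set of fixed points of $\mathfrak a\gamma$, and so it is closed. By the Hahn--Banach and open mapping theorems, a continuous map between Fr\'echet spaces with finite dimensional kernel and cokernel has a generalized inverse.

\begin{corollary}\label{inversa}
Every $q\times p$ matrix $\mathfrak a$ over $W$, regarded as a map $\cS(\RR)^p\to\cS(\RR)^q$, has a generalized inverse.
\end{corollary}

\begin{proof}
Write $\cS:=\cS(\RR)$, and let $C$ be a finitely generated torsion right $W$-module. It is a quotient of a finite direct sum $C_0$ of modules $W/PW$ with $P\ne0$. By Theorem~\ref{indice}, the spaces $\Tor_1^W(C_0,\cS)$ and $C_0\otimes_W\cS$ are finite dimensional, and hence so is $C\otimes_W\cS$. This also applies to the kernel $C_1$ of $C_0\to C$. The exact sequence $\Tor_1^W(C_0,\cS)\to\Tor_1^W(C,\cS)\to C_1\otimes_W\cS$ then shows that $\Tor_1^W(C,\cS)$ is finite dimensional.

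Regard $\mathfrak a$ as a map $W^p\to W^q$ of right modules. Let $J$ be its image, and let $J'/J$ be the torsion submodule of $W^q/J$. By Theorem~\ref{conocidos}(1), both the surjection $W^p\to J$ and the inclusion $J'\to W^q$ split. So $J\otimes_W\cS$ and $J'\otimes_W\cS$ are topological direct summands of $\cS^p$ and $\cS^q$, and $\mathfrak a$ is the composition
$$
\cS^p\longrightarrow J\otimes_W\cS\longrightarrow J'\otimes_W\cS\longrightarrow\cS^q.
$$
The middle map has finite dimensional kernel and cokernel, by the first paragraph applied to $C=J'/J$. The result follows.
\end{proof}

\section{The solvability criterion}

Fix a grading of the Lie algebra of $\HH$, and a homogeneous basis $X$, $Y$, $T=[X,Y]$, of degrees $\alpha$, $\beta$ and $h:=\alpha+\beta$. In suitable coordinates
$$
X=\partial_x,\qquad Y=\partial_y+x\partial_t\qquad\text{and}\qquad T=\partial_t.
$$
The two Schr\"odinger representations give surjective algebra maps
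$$
\pi_\pm\colon U\to W,\qquad\pi_\pm(X)=\partial,\quad\pi_\pm(Y)=\pm is,\quad\pi_\pm(T)=\pm i,
$$
whose kernels are generated by $T\mp i$.

\begin{notations}
Let $\hat f(x,\eta,\lambda)$ be the Fourier transform of $f\in\cS(\HH)$ in the variables $(y,t)$. It turns $X$, $Y$ and $T$ into $\partial_x$, $i(\eta+\lambda x)$ and $i\lambda$.
\begin{itemize}
\item[-] $\cS_\pm$ is the space of those $f$ for which $\hat f$ is supported in $\pm\lambda\ge0$.
\item[-] $\cS_0:=\cS_+\oplus\cS_-$. It consists of the $f$ for which $\hat f$ vanishes to infinite order on $\lambda=0$.
\item[-] For $f\in\cS_\pm$, we let $\Phi_\pm f$ denote $\hat f$ written in the coordinates $(s,\eta,\lambda)$, where $s:=|\lambda|^{\alpha/h}(x+\eta/\lambda)$.
\end{itemize}
\end{notations}

The Schwartz functions supported in $\pm\lambda\ge0$ are the smooth functions on $\pm\lambda>0$ whose derivatives decrease faster than every power of $1+|x|+|\eta|+|\lambda|+|\lambda|^{-1}$. This space is preserved by the above change of coordinates, by its inverse, and by multiplication by real powers of $|\lambda|$. So $\Phi_\pm$ is a topological isomorphism onto it. Moreover, each continuous operator on $\cS(\RR)$ acts continuously on it through the variable $s$. For $L$ homogeneous of degree $d$ we have
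\begin{equation}
\Phi_\pm L\Phi_\pm^{-1}=|\lambda|^{d/h}\pi_\pm(L),\label{conjugacion}
\end{equation}
as one checks on $X$, $Y$ and $T$.

\begin{theorem}\label{cerrado}
Let $L\in U\setminus\{0\}$ be homogeneous. Then:
\begin{enumerate}
\item $L\cS(\HH)$ is closed in $\cS(\HH)$.
\item $L$ is injective on $\cS(\HH)$ if and only if $\pi_+(L)$ and $\pi_-(L)$ are injective on $\cS(\RR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Borel's theorem and the open mapping theorem, Taylor expansion of $\hat f$ at $\lambda=0$ identifies $\cS(\HH)/\cS_0$ with $\cS(\RR^2)[[\lambda]]$, endowed with the product topology. Write $L=\sum c_{jkl}X^jY^kT^l$, and let $m$ be the least exponent of $T$ that occurs. On the quotient, $L$ acts as a finite sum
$$
(i\lambda)^m(L_0+\lambda L_1+\lambda^2L_2+\cdots),\qquad\text{where }L_0=\sum_{j,k}c_{jkm}\,\partial_x^j(i\eta)^k
$$
and each $L_\nu$ is continuous on $\cS(\RR^2)$. In the variables $(x,y)$ the operator $L_0$ is nonzero and has constant coefficients. By Theorem~\ref{conocidos}(3) it is an isomorphism onto a closed subspace. Solving for one Taylor coefficient at a time, we see that $L$ is injective on $\cS(\HH)/\cS_0$, and that a sequence in this quotient converges whenever its image under $L$ does.

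In particular the kernel of $L$ lies in $\cS_0$. Item~(2) now follows from~\eqref{conjugacion}: a null function of $L$ gives null functions of $\pi_\pm(L)$ when $(\eta,\lambda)$ is fixed, and a null function $\phi$ of $\pi_\pm(L)$ gives the null function $\Phi_\pm^{-1}\bigl(\phi(s)\theta(\eta,\lambda)\bigr)$ of $L$, for each test function $\theta$ on the half plane $\pm\lambda>0$.

To prove item~(1), suppose that $Lf_\nu\to g$. Then $(f_\nu)$ converges modulo $\cS_0$. So there are $f\in\cS(\HH)$ and $f'_\nu\in\cS_0$ with $f_\nu-f'_\nu\to f$, and hence $Lf'_\nu\to g-Lf$. By~\eqref{conjugacion} and Corollary~\ref{inversa}, the operator $L$ has a generalized inverse on $\cS_0$. Thus $L\cS_0$ is closed, and $g-Lf\in L\cS_0$.
\end{proof}

\begin{theorem}\label{criterio}
For a nonzero homogeneous left invariant operator $L$ on $\HH$, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is locally solvable.
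\item $L^t$ is injective on $\cS(\HH)$.
\item $\pi_+(L^t)$ and $\pi_-(L^t)$ are injective on $\cS(\RR)$.
\item $L\cS'(\HH)=\cS'(\HH)$.
\item $L$ has a tempered fundamental solution.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is the theorem of Corwin and Rothschild. It follows from Lemma~\ref{necesaria} with $A=L$, $E=1$, $\psi_r=\psi\circ\delta_r$ and $g_r=g\circ\delta_r$, where $\psi\ne0$ is a Schwartz null function of $L^t$ and $g$ is a test function with $\langle g,\psi\rangle\ne0$.

By Theorem~\ref{cerrado}, conditions~(2) and~(3) are equivalent, and they imply that $L^t$ is an isomorphism of $\cS(\HH)$ onto a closed subspace. For $f\in\cS'(\HH)$ the functional $L^t\psi\mapsto\langle f,\psi\rangle$ is then continuous, and any continuous extension $u$ of it satisfies $Lu=f$. This gives~(4), which clearly implies~(5). Finally, if $L\Xi$ is the Dirac measure and $f\in C_c^\infty(\HH)$, then $L(f*\Xi)=f$. So (5) implies~(1).
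\end{proof}

\section{Homogeneous systems}

We keep the notations of the previous section. Let $A=(A_{ji})$ be a $b\times a$ matrix over $U$ which is \emph{homogeneous}, in the sense that there are integers $m_j$ and $n_i$ such that $A_{ji}$ is zero or homogeneous of degree $m_j-n_i$. The rows $v\in U^b$ with $vA=0$ form a finitely generated graded module. Let $B$ be a $c\times b$ matrix whose rows generate it, with $B_{lj}$ zero or homogeneous of degree $o_l-m_j$. Then $Bf=0$ is the full set of compatibility conditions for $Au=f$. We set $M:=U^a/U^bA$ and, for a left $U$-module $\cF$,
$$
\cH(\cF):=\{f\in\cF^b:Bf=0\}/A\cF^a=\Ext^1_U(M,\cF).
$$
The central element $T$ acts on this space. We let $\mathcal C$ and $\mathcal D$ denote the modules of germs at $0$ of smooth functions and of distributions, and $\mathcal T$ the module of tempered distributions that are killed by a power of $T$.

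\begin{lemma}\label{proyector}
There exist $k\ge0$ and a $b\times c$ matrix $C$ over $U$, with $C_{jl}$ zero or homogeneous of degree $m_j-o_l+kh$, such that $BCB=T^kB$.
\end{lemma}

\begin{proof}
Set $N:=U^bA$ and $N':=U^cB$, and consider the extension
\begin{equation}
0\longrightarrow N'\longrightarrow U^b\longrightarrow N\longrightarrow0.\label{extension}
\end{equation}
Its class lies in the graded $\CC[T]$-module $V:=\Ext^1_U(N,N')$. By looking at components of lowest degree we see that $T-i$ is injective on every graded module, in particular on $M$, $N$ and $N'$. Hence $N/(T-i)N$ embeds in $W^a$, and so it is projective. Also, $V/(T-i)V$ embeds in
$$
\Ext^1_U\bigl(N,N'/(T-i)N'\bigr)=\Ext^1_W\bigl(N/(T-i)N,N'/(T-i)N'\bigr)=0.
$$
Thus a homogeneous $v\in V$ of degree $d$ can be written as $(T-i)w$. Comparing components, we find that the component of $w$ of degree $d+jh$ is $i(-iT)^jv$ for all $j\ge0$. So $v$ is killed by a power of $T$.

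Therefore some $T^k$ kills the class of~\eqref{extension}. This means that $T^k\colon N'\to N'$ extends to a module map $U^b\to N'$. Such a map is right multiplication by a matrix $CB$, and so $BCB=T^kB$. This equality is preserved when we replace each entry of $C$ by its component of the stated degree.
\end{proof}

\begin{lemma}\label{biyectivo}
If $\cF$ is $\mathcal C$, $\mathcal D$, $\cS'(\HH)$ or $\mathcal T$, then $T$ is bijective on $\cH(\cF)$.
\end{lemma}

\begin{proof}
In each case $T=\partial_t$ is surjective on $\cF$, and its kernel $\cF_0$ consists of the elements that do not depend on $t$. By Theorem~\ref{conocidos}(4), and since direct limits of injective modules over a noetherian ring are injective, $\cF_0$ is injective over $U/TU=\CC[\partial_x,\partial_y]$. Taking kernels of $T$ in an injective resolution of $\cF$ gives an injective resolution of $\cF_0$ over $U/TU$. Hence
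\begin{equation}
\Ext^j_U(Q,\cF)=0\qquad\text{for all $j\ge1$}\label{aciclico}
\end{equation}
if $TQ=0$, and consequently also if a power of $T$ kills $Q$.

Let $M_0$ be the $T$-torsion submodule of $M$, and let $M':=M/M_0$. Applying~\eqref{aciclico} to $M'/TM'$ shows that $T$ is bijective on $\Ext^1_U(M',\cF)$. Applying it to $M_0$ gives the exact sequence
$$
\Hom_U(M_0,\cF)\longrightarrow\Ext^1_U(M',\cF)\longrightarrow\cH(\cF)\longrightarrow0.
$$
The first term is killed by a power of $T$. So the first map is zero and the second one is an isomorphism.
\end{proof}

\begin{theorem}\label{sistemas}
The following conditions are equivalent:
\begin{enumerate}
\item For both signs, each $\phi\in\cS(\RR)^b$ with $\pi_\pm(A^t)\phi=0$ lies in $\pi_\pm(B^t)\cS(\RR)^c$.
\item $\cH(\cS'(\HH))=0$.
\item $\cH(\mathcal D)=0$.
\item $\cH(\mathcal C)=0$.
\item For each $f\in\mathcal C^b$ with $Bf=0$ there exists $u\in\mathcal D^a$ with $Au=f$.
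\end{enumerate}
\end{theorem}

\begin{proof}
Take $C$ and $k$ as in Lemma~\ref{proyector}, and set $E:=T^k-CB$. Then $BE=0$, and $Ef=T^kf$ whenever $Bf=0$. Let $D_m$ be the diagonal matrix with entries $|\lambda|^{m_j/h}$, and define $D_n$ and $D_o$ in the same way. By~\eqref{conjugacion}, conjugation by $\Phi_\pm$ turns $A^t$, $B^t$ and $E^t$ into
\begin{equation}
D_n^{-1}\pi_\pm(A^t)D_m,\qquad D_m^{-1}\pi_\pm(B^t)D_o\qquad\text{and}\qquad|\lambda|^kD_m^{-1}\pi_\pm(E^t)D_m.\label{matrices}
\end{equation}

\smallskip
\noindent(1)$\Rightarrow$(2).\enspace Fix a sign. By Corollary~\ref{inversa}, the matrices $\mathfrak a:=\pi_\pm(A^t)$ and $\mathfrak b:=\pi_\pm(B^t)$ have generalized inverses $\gamma$ and $\gamma'$. The range of $1-\gamma\mathfrak a$ lies in the kernel of $\mathfrak a$, and hence in the range of $\mathfrak b$. Therefore
$$
1=\gamma\mathfrak a+\mathfrak b\gamma'(1-\gamma\mathfrak a).
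$$
By~\eqref{matrices} there are continuous operators $\Gamma$ and $\Gamma'$ such that $1=\Gamma A^t+B^t\Gamma'$ on $\cS_0^b$. Transposing, we obtain $\cH(\cS_0')=0$.

The restriction $\cS'(\HH)\to\cS_0'$ is surjective by the Hahn--Banach theorem. Its kernel is $\mathcal T$, because $T\cS_0=\cS_0$ and a continuous functional on $\cS(\RR^2)[[\lambda]]$ involves only finitely many coefficients. Each element of $\cH(\mathcal T)$ is killed by a power of $T$, and so $\cH(\mathcal T)=0$ by Lemma~\ref{biyectivo}. The long exact sequence of $\Ext$ now gives~(2).

\smallskip
\noindent(2)$\Rightarrow$(3) and~(4).\enspace Let $\delta$ be the Dirac measure. The columns of $E\delta$ are killed by $B$, and so there is an $a\times b$ matrix $\Xi$ of tempered distributions with $A\Xi=E\delta$. Let $f$ be a germ with $Bf=0$, and let $g$ be a compactly supported representative of it, smooth if $f$ is. Set $u_i:=\sum_jg_j*\Xi_{ij}$, which is smooth if $g$ is. Then $Au=Eg$, and the germ of $Eg$ is $T^kf$. So $T^k$ kills $\cH(\mathcal D)$ and $\cH(\mathcal C)$, and both spaces vanish by Lemma~\ref{biyectivo}.

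\smallskip
\noindent It is clear that each of~(3) and~(4) implies~(5).

\smallskip
\noindent(5)$\Rightarrow$(1).\enspace Suppose that (1) fails for some sign and some $\phi$. Since $E^t=(-T)^k-B^tC^t$, we have $\pi_\pm(E^t)\phi\ne0$. Let $\theta\ne0$ be a test function on the half plane $\pm\lambda>0$, and define $\psi\in\cS_\pm^b$ by $\Phi_\pm\psi=\theta(\eta,\lambda)D_m^{-1}\phi(s)$. By~\eqref{matrices}, $A^t\psi=0$ and $E^t\psi\ne0$. Choose $g\in C_c^\infty(\HH)^b$ with $\langle Eg,\psi\rangle\ne0$, and set
$$
\psi_r:=(r^{-m_j}\psi_j\circ\delta_r)_j\qquad\text{and}\qquad g_r:=(r^{m_j}g_j\circ\delta_r)_j.
$$
Then $A^t\psi_r=0$ and $\langle Eg_r,\psi_r\rangle=r^{(k-2)h}\langle Eg,\psi\rangle$. Since $\psi$ is a Schwartz function, all the hypotheses of Lemma~\ref{necesaria} hold. As $BE=0$, its conclusion contradicts~(5).
\end{proof}

\begin{corollary}
The compatibility matrix $B$ always satisfies the conditions of Theorem~\ref{sistemas}. So the complex of germs associated with a graded free resolution of $M$ is exact in all degrees greater than one.
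\end{corollary}

\begin{proof}
We have $(T^k-BC)B=0$. Hence each $f$ that satisfies the compatibility conditions of $B$ satisfies $T^kf=BCf$. Now apply Lemma~\ref{biyectivo} with $B$ in place of $A$. The same argument applies to the later matrices of the resolution.
\end{proof}

\section{The other graded groups}

We now show that Theorem~\ref{criterio} has no analogue on any other nonabelian group. The idea of concentrating approximate null functions near a thin set of representations is due to M\"uller~\cite{Mu1}.

\begin{lemma}\label{subalgebra}
A nonabelian graded Lie algebra $\mathfrak g$ of dimension at least $4$ has a subalgebra $\mathfrak g_0$ with a homogeneous basis $X,V,Y,T$ such that
$$
[X,Y]=T\qquad\text{and}\qquad[X,V]=\varepsilon Y,\quad\text{with $\varepsilon\in\{0,1\}$,}
$$
and all the other brackets of basis elements vanish.
\end{lemma}

\begin{proof}
Take a homogeneous noncentral $Y$ in the second center of $\mathfrak g$, and a homogeneous $X$ with $T:=[X,Y]\ne0$. These elements span a Heisenberg algebra $\mathfrak h$. Since $\mathfrak g$ is nilpotent, the normalizer of $\mathfrak h$ contains a homogeneous $V\notin\mathfrak h$. It commutes with $T$ and acts nilpotently on $\mathfrak h/\RR T$.

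If this action is zero, then $[V,Y]=cT$ and $[V,X]=c'T$, and we replace $V$ by $V-cX+c'Y$. Otherwise we choose a new homogeneous $X\in\mathfrak h$ with $[X,V]\notin\RR T$, and we set $Y:=[X,V]$ and $T:=[X,Y]$. Then $[V,Y]=cT$, and we replace $V$ by $V-cX$. In both cases the new element is homogeneous, because $c\ne0$ forces $\deg V=\deg X$, and $c'\ne0$ forces $\deg V=\deg Y$.
\end{proof}

\begin{proposition}\label{contraejemplo}
On the graded group $G_0$ with Lie algebra $\mathfrak g_0$ there is a homogeneous operator that satisfies \textnormal{(CR)} and is not locally solvable.
\end{proposition}

\begin{proof}
In suitable coordinates $(x,v,y,t)$ the fields $X$, $Y$ and $T$ are as on $\HH$, and $V=\partial_v+\varepsilon x\partial_y+\frac12\varepsilon x^2\partial_t$. Let $(\zeta,\eta,\lambda)$ be the Fourier variables dual to $(v,y,t)$. We set $\Lambda:=-iT$ and $\Upsilon:=-iY$, which become multiplication by $\lambda$ and by $\eta+\lambda x$. We also set $Z:=-iV$ if $\varepsilon=0$, and $Z:=2TV-Y^2$ if $\varepsilon=1$. This element is homogeneous, and it becomes multiplication by $\omega:=\zeta$ or by $\omega:=\eta^2-2\lambda\zeta$, respectively. Let $\beta$, $h$ and $e$ be the degrees of $Y$, $T$ and $Z$. We define $L$ by
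$$
L^t:=\Lambda^{4\beta+2e}X+2h\Lambda\Upsilon^{2h-1}\bigl(\Lambda^{2\beta+2e}-2Z^{2h}\Upsilon^{2h}\bigr).
$$
It is homogeneous of degree $h(4\beta+2e)+h-\beta$. For $\lambda\ne0$, the Fourier transform turns $L^t$ into
$$
\lambda^{4\beta+2e}e^{-\Psi}\partial_xe^{\Psi},\qquad\text{where}\quad\Psi:=\sigma-\mu\sigma^2,\quad\sigma:=\frac{(\eta+\lambda x)^{2h}}{\lambda^{2\beta}},\quad\mu:=\frac{\omega^{2h}}{\lambda^{2e}}.
$$
If $\lambda\omega\ne0$, then $e^{-\Psi}$ is unbounded in $x$. So the transform of a Schwartz null function of $L^t$ vanishes on a dense set. This proves (CR).

Let $\theta(\zeta,\eta,\lambda)$ be a test function supported in $\lambda>1/2$ and equal to $1$ near $(0,0,1)$, a point at which $\omega=0$. Let $\chi\in C_c^\infty(-1,1)$ be equal to $1$ near $0$. We define $f_r\in\cS(G_0)$ by
$$
\hat f_r:=\theta\,\chi(r\omega)\,\chi(\sigma/r)\,e^{-\Psi}.
$$
On the support of $\hat f_r$ we have $\mu\sigma=O(r^{1-2h})$. So $\Psi\ge\sigma/2$ there for large $r$, and the following assertions hold.
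\begin{enumerate}
\item $L^tf_r=O(r^{-\infty})$ in $\cS(G_0)$. Indeed, its transform contains the factor $\chi'(\sigma/r)e^{-\Psi}$. It is therefore supported where $\sigma$ is comparable to $r$, and there $e^{-\Psi}$ is exponentially small in $r$.
\item $|\partial^\nu f_r(p)|\le C_{\nu,l}\,r^l(1+|p|)^{-l}$ for all $p\in G_0$, all $l\ge0$ and all multi-indices $\nu$. Indeed, a derivative of $\chi(r\omega)$ of order at most $l$ is $O(r^l)$ on the support of $\theta$, and this factor does not depend on $x$. Derivatives of the other factors produce only powers of $x$, which are absorbed by $e^{-\sigma/2}$.
\item $\|f_r\|_{L^2}^2\ge c/r$ for some $c>0$. Indeed, $\hat f_r$ is bounded below when $|x|\le1$, the point $(\zeta,\eta,\lambda)$ is near $(0,0,1)$ and $r|\omega|$ is small.
\end{enumerate}
Set $\psi_r:=f_r\circ\delta_{r^2}$ and $g_r:=\chi_0\overline{\psi_r}$, where $\chi_0\ge0$ is a test function equal to $1$ near $0$. Since $|\delta_{r^2}p|\ge r^2|p|$, item~(2) shows that, outside any neighborhood of $0$, the function $\psi_r$ is $O(r^{-\infty})$ in $C^\infty$ and in $L^2$. Together with items~(1) and~(3), this gives the hypotheses of Lemma~\ref{necesaria} for $A=L$ and $E=1$. So $L$ is not locally solvable.
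\end{proof}

\begin{theorem}\label{grupos}
For a graded group $G$, the following conditions are equivalent:
\begin{enumerate}
\item Every homogeneous left invariant operator on $G$ that satisfies \textnormal{(CR)} is locally solvable.
\item $G$ is abelian or isomorphic to $\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{conocidos}(3) and~\ref{criterio} show that (2) implies~(1). If (2) fails, then $G$ is nonabelian of dimension at least $4$, and so it contains a group $G_0$ as above. Let $L$ be the operator of Proposition~\ref{contraejemplo}. A weak Malcev basis through $\mathfrak g_0$ gives a polynomial diffeomorphism $\RR^{n-4}\times G_0\to G$, with polynomial inverse, that commutes with right translations by $G_0$ (see~\cite[Section~1.2]{C-G}). In these coordinates $L$ and $L^t$ act only on the second factor. Hence $L^t$ is injective on $\cS(G)$. If $Lu=1\otimes f$ near the identity of $G$, then pairing $u$ with a test function on $\RR^{n-4}$, of integral $1$ and small support, gives a local solution of $Lu=f$ on $G_0$. So $L$ is not locally solvable on $G$.
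\end{proof}

\section{Some examples}

We return to $\HH$, with $\alpha=\beta=1$. By Theorem~\ref{criterio}, the operator $L$ is not locally solvable if one of the operators $\pi_\pm(L^t)$ has positive index. It is locally solvable if each of them has no real singular point and has $\kappa=0$ at one of the two infinite ends. Both conditions can be checked with Proposition~\ref{cortes}.

\begin{example}
The principal symbols of the following operators have multiple roots.
\begin{enumerate}
\item Let $\Theta:=T^2X+Y^5$, let $c_1,\dots,c_n\in\CC\setminus i\RR$, and let
$$
L^t=(\Theta-c_1TY^3)\cdots(\Theta-c_nTY^3)+R,
$$
where $R$ is any linear combination of elements $\Theta^jY^kT^l$ with $5j+k+2l=5n$ and $3j+k<3n$. We have $\pi_\pm(\Theta)=-(\partial\mp is^5)$ and $\pi_\pm(TY^3)=s^3$. At both infinite ends, the polynomial $p_5$ has the single root $\pm i$. After one cut we reach the edge $\tau=3$, whose roots are $-c_1,\dots,-c_n$. So $\ind\pi_\pm(L^t)=2\nu-n$, where $\nu$ is the number of $j$ with $\re c_j>0$. Whatever $R$ is, $L$ is locally solvable if $\nu=0$, and it is not if $\nu>n/2$.

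\item Let $L^t=Y^3(X+cY)+c'T^2$. Then $\pi_\pm(L^t)=\mp is^3\partial+cs^4-c'$, whose null functions on each half line are the multiples of $\exp\bigl(\mp\frac i2(cs^2+c's^{-2})\bigr)$. So $L$ fails to be locally solvable exactly when
$$
\im c\cdot\im c'>0,\qquad\text{or}\qquad c'=0\ \text{ and }\ \im c\ne0.
$$
In particular, the obstruction caused by the Lewy factor $X+iY$ disappears when any nonzero real multiple of $T^2$ is added.
\end{enumerate}
\end{example}

\begin{remark}
The index alone does not decide local solvability. For the classical family $L^t=X^2+Y^2+icT$, the operators $\pi_\pm(L^t)=\partial^2-s^2\mp c$ have index $0$ for all $c$, while $L$ is locally solvable if and only if $c$ is not an odd integer.
\end{remark}

\begin{thebibliography}{G-G-V}

\bibitem[C]{C} L. Corwin, \emph{A representation-theoretic criterion for local solvability of left invariant differential operators on nilpotent Lie groups}, Trans. Amer. Math. Soc. \textbf{264} (1981), 113--120.

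\bibitem[C-G]{C-G} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[C-R]{C-R} L. Corwin and L. P. Rothschild, \emph{Necessary conditions for local solvability of homogeneous left invariant differential operators on nilpotent Lie groups}, Acta Math. \textbf{147} (1981), 265--288.

\bibitem[D]{D} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem[G-G-V]{G-G-V} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{The Dixmier conjecture and the shape of possible counterexamples II}, arXiv preprint, 2012.

\bibitem[H1]{H1} L. H\"ormander, \emph{On the division of distributions by polynomials}, Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem[H2]{H2} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. \textbf{140} (1960), 169--173.

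\bibitem[Le]{Le} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. \textbf{66} (1957), 155--158.

\bibitem[Lo]{Lo} S. \L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia Math. \textbf{18} (1959), 87--136.

\bibitem[Ma1]{Ma1} B. Malgrange, \emph{Division des distributions}, S\'eminaire Schwartz 1959/60, exp. 21--25.

\bibitem[Ma2]{Ma2} B. Malgrange, \emph{Syst\`emes diff\'erentiels \`a coefficients constants}, S\'eminaire Bourbaki 1962/63, exp. 246.

\bibitem[Ma3]{Ma3} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. \textbf{20} (1974), 147--176.

\bibitem[Mc-R]{Mc-R} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem[Mu1]{Mu1} D. M\"uller, \emph{A new criterion for local non-solvability of homogeneous left invariant differential operators on nilpotent Lie groups}, J. Reine Angew. Math. \textbf{416} (1991), 207--219.

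\bibitem[Mu2]{Mu2} D. M\"uller, \emph{A homogeneous, globally solvable differential operator on a nilpotent Lie group which has no tempered fundamental solution}, Proc. Amer. Math. Soc. \textbf{121} (1994), 307--310.

\bibitem[Mu3]{Mu3} D. M\"uller, \emph{Analysis of invariant PDO's on the Heisenberg group}, arXiv:1408.2634.

\bibitem[M-R]{M-R} D. M\"uller and F. Ricci, \emph{Analysis of second order differential operators on Heisenberg groups II}, J. Funct. Anal. \textbf{108} (1992), 296--346.

\bibitem[P]{P} V. P. Palamodov, \emph{Linear differential operators with constant coefficients}, Springer, 1970.

\bibitem[P-S]{P-S} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[R]{R} L. P. Rothschild, \emph{Local solvability of left invariant differential operators on the Heisenberg group}, Proc. Amer. Math. Soc. \textbf{74} (1979), 383--388.

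\bibitem[W1]{W1} C. J. Winfield, \emph{Local solvability of partial differential operators on the Heisenberg group}, J. Geom. Anal. \textbf{11} (2001).

\bibitem[W2]{W2} C. J. Winfield, \emph{Local solvability on $\mathbb H_1$: non-homogeneous operators}, arXiv:1104.5515.

\end{thebibliography}

\end{document}
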